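\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title[Regularisable Collisions of the $N$-Body Problem]{The Regularisable Collisions of the $N$-Body Problem and the Exact Smoothness of Their Block Maps}
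\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines which types of collision in the Newtonian $N$-body problem can be block regularised, and with what smoothness. First, any number $\ell\geq2$ of simultaneous binary collisions is proved to be exactly $C^{8/3}$-regularisable, for all $N$, all masses and all dimensions. This settles the general case of a conjecture of Mart\'inez and Sim\'o. The leading non-smooth term of the block map is computed in closed form. Then, in dimension at least two and for all masses, no type of collision with a cluster of three or more bodies is found to be regularisable, even continuously.
\end{abstract}

\maketitle

\section{Introduction}

A solution of the $N$-body problem that ends in collision has a natural continuation when all the solutions that narrowly miss the collision leave it in the same way. This is the idea of block regularisation, due to Conley and Easton \cite{CE71,Eas71}. An isolated binary collision is analytically regularisable \cite{LC20,Eas71}, whilst McGehee \cite{McG74} showed that triple collision need not be regularisable at all. Between the two lies the case of several binary collisions at the same instant. Here Mart\'inez and Sim\'o \cite{MS99} conjectured, in the setting of the planar four-body problem, that the block map is of class $C^{8/3}$ and no better.

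The exponent $8/3$ was established by Mart\'inez and Sim\'o \cite{MS00} for the collinear four-body problem and some symmetric sub-problems. Duignan \cite{Dui19} developed normal forms and Dulac maps for manifolds of normally hyperbolic singularities, and with these Duignan and Dullin gave a geometric proof in the collinear four-body problem \cite{DD20} and then treated the planar four-body problem \cite{DD21}. The question for more bodies is recorded as open in \cite{DD20}, following \cite{Sim18}, and the spatial question is raised in \cite{Yu17}. For general $N$, the results known to us give a continuous block map \cite{SL92,ElB96}, and a $C^1$ block map on the line \cite{ElB93}.

This work gives the answer for every type of collision, where the type is the partition of the bodies into colliding clusters. For arbitrary positive masses in $\R^d$ there are three cases.
\begin{enumerate}[i)]
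\item If a single pair collides, the block map is analytic. This is classical.
\item If two or more pairs collide, and no larger cluster, the block map is $C^{8/3}$. It is not $C^k$ for any $k>8/3$ in a neighbourhood of any collision orbit. This holds for all $d\geq1$.
\item If some cluster has three or more bodies and $d\geq2$, there is no continuous block map.
\end{enumerate}

Section \ref{sec:SBC} proves ii). Blow-up is awkward with three or more binaries, since every subset of them can collide simultaneously on its own. We keep the physical time instead, and describe each binary by Kepler elements of the kind used by Knauf \cite{Kna18} to regularise the two-body problem. The Hamiltonian is then only $C^1$. However, the symplectic structure expresses the second derivative of the flow as a single integral along the orbit. One integration by parts reduces this integral to pairings $\int f\,dg$ of functions with cube root singularities, and such a pairing is H\"older continuous with exponent $2/3$ in the initial condition. The result is Theorem \ref{thm:regularity}.

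The same argument gives the leading non-smooth term in Theorem \ref{thm:expansion}. It is the Hamiltonian vector field of
\begin{equation*}
S=\frac{27}{220}\,6^{2/3}\,\mathrm{B}\!\left(\tfrac13,\tfrac13\right)\sum_{i<j}W_{ij}\,|t_i-t_j|^{11/3}.
\end{equation*}
Here $t_j$ is the time at which the $j$th binary passes its pericentre, $W_{ij}$ is the quadrupole--quadrupole coupling of two binaries, and $\mathrm B$ is the beta function. That the time delay and the first coupling term govern the loss of smoothness was understood for four bodies in \cite{MS99,MS00,DD20}. The local results are assembled in Theorem \ref{thm:global} into a symplectic $C^{8/3}$ flow, whose solutions can terminate only if three bodies come arbitrarily close together.

Section \ref{sec:higher} proves iii). The closest earlier results concern three bodies. McGehee's theorem is for the collinear problem with suitable masses, and Sim\'o \cite{Sim80} found exceptional masses in that problem. Moeckel \cite{Moe83,Moe89} described planar near-collision orbits through connections between the rest points of the blown-up flow. We use the connection given by a parabolic homographic solution with collinear shape. The monodromy of the variational equation along homographic solutions is a known tool \cite{Tsy01,MPC25}. Here it is combined with Liouville's theorem to show that the connection is non-degenerate for all masses and any number of bodies. Theorem \ref{thm:nonunique} then produces, for each type in iii), a collision orbit with a continuum of different continuations. The classification is collected in Theorem \ref{thm:classification}.

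\section{Simultaneous Binary Collisions}\label{sec:SBC}

We begin by fixing notation. Bodies of masses $m_a>0$ have positions $q_a\in\R^d$ and energy
\[ H=\sum_a\tfrac12m_a|\dot q_a|^2-\sum_{a<b}\frac{m_am_b}{|q_a-q_b|}. \]
The phase space of states without collision is $M$, and its symplectic form is $\omega$. Hamiltonian vector fields are defined by $\omega(\cdot,X_F)=dF$, and $X=X_H$. A map is $C^{8/3}$ if its second derivatives exist and are locally H\"older with exponent $2/3$. Cube roots are real, and $C$ denotes constants that may change from line to line.

\begin{definition}
A solution has a \textit{collision of type $\cP$} at $t=0$ if its positions converge as $t\to0^-$ and $\cP$ is the partition of the bodies according to their limit positions, not all clusters being single bodies. \textit{Ejection} solutions are defined in the same way with $t\to0^+$.

The type $\cP$ is \textit{$C^k$-regularisable} if every collision solution of this type can be matched with an ejection solution so that the following holds. Take sections $\Sigma^-$ and $\Sigma^+$ transverse to the two solutions, close to the collision. Then the nearby solutions which avoid collision define a transition from $\Sigma^-$ to $\Sigma^+$, and it extends to a $C^k$ map on a neighbourhood of the collision orbit in $\Sigma^-$. The extension is the \textit{block map}.
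\end{definition}

When $d=1$, isolated binary collisions are continued as usual by a bounce. The problem in $\R^d$ is an invariant subsystem of the problem in $\R^{d+1}$, and the constructions of this section respect the inclusion. It is therefore enough to carry them out for $d\geq3$.

\subsection{Coordinates Near Collision}

Consider the Kepler problem $h=\frac12|P|^2-|Q|^{-1}$ on the region $\cD=\{|h||Q|<1/4\}$. This region contains no circular orbit. Let $e$ be the unit Laplace vector, define $L\perp e$ by $Q\wedge P=e\wedge L$, and let $\tau$ be the time elapsed since pericentre or collision. The \textit{elements} $(\tau,h,e,L)$ lie in $\R^2\times T^*S^{d-1}$. In terms of the anomaly $s$, with $dt=|Q|\,ds$, the classical solution is
\begin{equation}\label{eqn:kepler}
Q=(r_0-G_2)\,e+G_1L,\qquad |Q|=r_0+\varepsilon G_2,\qquad \tau=r_0s+\varepsilon G_3,
\end{equation}
where
\[ G_k=\sum_{i\geq0}\frac{(2h)^is^{k+2i}}{(k+2i)!},\qquad \varepsilon=\sqrt{1+2h|L|^2},\qquad r_0=\frac{|L|^2}{1+\varepsilon}. \]
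Derivatives in $(e,L)$ are taken in the cotangent lift of a chart of the sphere. The Kepler scaling acts by
\begin{equation}\label{eqn:scaling}
(\tau,h,e,L)\mapsto(\lambda^3\tau,\lambda^{-2}h,e,\lambda L),\qquad Q\mapsto\lambda^2Q.
\end{equation}
Accordingly, give $\tau,h,e,L$ the \textit{weights} $3,-2,0,1$, and write $\wt\gamma$ for the total weight of a multi-index $\gamma$. An analytic function $p$ of the elements has \textit{degree} $k$ if \eqref{eqn:scaling} multiplies it by $\lambda^k$. Then $\partial^\gamma p$ has degree $k-\wt\gamma$. Set $\rho=|Q|^{1/2}$.

\begin{lemma}\label{lem:elements}
The elements are analytic coordinates on $\cD$, and $dP\wedge dQ=dh\wedge d\tau+dL\wedge de$. Their range remains open when the points $\tau=0$, $L=0$ are added, and $Q$ extends continuously by $0$ to these points. Near any added point,
\[ C^{-1}\rho\leq|\tau|^{1/3}+|L|\leq C\rho, \]
and every function of degree $k$ is $O(\rho^k)$.
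\end{lemma}
\begin{proof}
On $\cD$ we have $\frac{d}{dt}(Q\cdot P)=2h+|Q|^{-1}>0$. Each point is thus joined within $\cD$ to a unique pericentre or collision, and the passage to elements is one-to-one. Its inverse \eqref{eqn:kepler} is analytic because $\partial_s\tau=|Q|>0$.

On $\{\tau=0,\ L\neq0\}$ we have $Q=r_0e$ and $P=L/r_0$, so $P\cdot dQ=L\cdot de$. The Hamiltonian vector field of $h$ is $\partial_\tau$. This gives the symplectic form where $L\neq0$, and hence everywhere. In particular \eqref{eqn:kepler} is a local diffeomorphism.

As $\tau$ is strictly increasing in $s$, the map $(s,h,e,L)\mapsto(\tau,h,e,L)$ is a homeomorphism near $s=0$, $L=0$. This proves openness and continuity. The estimates follow by scaling to the compact set $\{|Q|=1,\ |h|\leq1/8\}$.
\end{proof}

Now choose $\ell$ disjoint pairs of bodies. If the $j$th pair has masses $m,m'$, write its separation as $(m+m')^{1/3}Q_j$ and put $\kappa_j=mm'(m+m')^{-1/3}$. Let $x$ collect the centres of mass $x_j$ of the pairs and the positions of the other bodies, and let $y$ be the conjugate momenta. In the coordinates $z=(\tau_j,h_j,e_j,L_j,x,y)$,
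\begin{equation}\label{eqn:hamiltonian}
\begin{aligned}
\omega&=\sum_j\kappa_j(dh_j\wedge d\tau_j+dL_j\wedge de_j)+dy\wedge dx,\\
H&=\sum_j\kappa_jh_j+H_0(x,y)+V(x,Q_1,\dots,Q_\ell).
\end{aligned}
\end{equation}
Here $H_0$ is the Hamiltonian of the $(N-\ell)$-body problem in which each pair is merged. The function $V$ is analytic near $Q=0$, and $V(x,0)=0$. Since $x_j$ is a centre of mass, there is no dipole term:
\begin{equation}\label{eqn:nodipole}
\partial_{Q_j}V=0\quad\text{whenever } Q_j=0.
\end{equation}

A \textit{collision state} with $\ell$ binaries is a point at which all $\tau_j$ and $L_j$ vanish and the positions in $x$ are distinct. Adjoining these points to $M$, for all choices of pairs, gives an analytic symplectic manifold $\Mb$. Indeed, two charts differ only in whether a pair that is not at collision is described by its elements or by Cartesian variables.

For a multi-index $\gamma$ in the coordinates $z$, let $\gamma_j$ be the part that belongs to the elements of the $j$th binary.

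\begin{lemma}\label{lem:potential}
If $U(x,Q)$ is analytic and satisfies \eqref{eqn:nodipole} for all $j$, then near a collision state
\begin{equation}\label{eqn:estimate}
|\partial^\gamma U|\leq C\prod_{j:\,\gamma_j\neq0}\rho_j^{\,4-\wt\gamma_j}.
\end{equation}
If moreover $U=O(|Q_j|^5)$ for some $j$, the number $4$ in the $j$th factor can be replaced by $10$.
\end{lemma}
\begin{proof}
By the chain rule, $\partial^\gamma U$ is a sum of terms, each a derivative of $U$ of order $k_j$ in $Q_j$ multiplied by $k_j$ derivatives of $Q_j$, for every $j$. Here $k_j\geq1$ exactly when $\gamma_j\neq0$. By Lemma \ref{lem:elements}, the derivatives of $Q_j$ contribute $O(\rho_j^{2k_j-\wt\gamma_j})$. The derivative of $U$ vanishes on $Q_j=0$ for each $j$ with $k_j=1$, so it is bounded by a multiple of the product of the corresponding $\rho_j^2$. This gives \eqref{eqn:estimate}. In the second case the derivative of $U$ vanishes to order at least $5-k_j$ in $Q_j$.
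\end{proof}

Fix a collision state $z^*$ with $\ell$ binaries and a small convex neighbourhood $\cU$ of it. Put
\[ Z=\bigcup_j\{\rho_j=0\},\qquad R=\sum_j\rho_j^{-2}\leq C\sum_j|\tau_j|^{-2/3}. \]
By \eqref{eqn:estimate}, $H$ is $C^1$ on $\cU$. The field $X$ is continuous, it is analytic off $Z$, and
\begin{equation}\label{eqn:DX}
\dot\tau_j=1+O(\rho_j^6)\geq\tfrac12,\qquad |DX|\leq CR.
\end{equation}

\begin{lemma}\label{lem:lipschitz}
The field $X$ has a unique local flow $\phi_t$ on $\Mb$, and this flow is locally Lipschitz.
\end{lemma}
\begin{proof}
Solutions exist by Peano's theorem. The mean of $|u|^{-2/3}$ over an interval with endpoint $a$ is at most $4|a|^{-2/3}$. Integrating $DX$ along a segment therefore gives
\[ |X(z)-X(z')|\leq C|z-z'|\sum_j|\tau_j(z)|^{-2/3}. \]
By \eqref{eqn:DX} the sum has a bounded integral along any solution in $\cU$. Gronwall's inequality concludes the proof.
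\end{proof}

\begin{remark}\label{rmk:single}
For $\ell=1$ the classical result is recovered as follows. In the variables $(s,h,e,L,x,y)$ both $H$ and $\omega$ are analytic, and the Pfaffian of $\omega$ is a constant multiple of $\partial_s\tau=|Q|$. Hence $|Q|X$ is analytic. Its $s$-component equals $1$ at collision, so the transition past an isolated binary collision is analytic.
\end{remark}

\subsection{$C^{8/3}$-Regularity}\label{sec:regularity}

Take a small $T>0$ and put $z^\pm=\phi_{\pm T}(z^*)$. For $|t|\leq T$ and $w$ in a small ball about $0$, define
\[ z(t,w)=\phi_{t+T}(z^-+w),\qquad \Pi(w)=z(T,w). \]
Let $t_j(w)$ be the time at which $\tau_j$ vanishes. It is Lipschitz in $w$, we may assume $|t_j|\leq T/2$, and along $z(t,w)$
\begin{equation}\label{eqn:R}
R\leq C\sum_j|t-t_j(w)|^{-2/3}.
\end{equation}

Let $\cG$ be the open set of $w$ for which $z(\cdot,w)$ has no collision. Since $Z$ has codimension $d\geq3$ and the flow is Lipschitz, the complement of $\cG$ has Hausdorff codimension at least two. Consequently the pairs $w,w'$ for which the whole segment $[w,w']$ lies in $\cG$ are dense. All derivatives are first computed on $[-T,T]\times\cG$, where $z(t,w)$ is analytic.

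\begin{definition}
Denote by $\cA$ the algebra of smooth functions $f$ on $[-T,T]\times\cG$ such that
\[ |f|\leq C,\qquad |\partial_tf|+|\partial_wf|\leq CR. \]
We write $f_w=f(\cdot,w)$.
\end{definition}

The exponent $2/3$ comes from the following lemma.

\begin{lemma}\label{lem:pairing}
Every $f\in\cA$ extends continuously to all $w$. With $\eta=|w-w'|$, it satisfies
\begin{equation}\label{eqn:modulus}
|f_w(t)-f_{w'}(t)|\leq C\eta\sum_j\bigl(\eta+|t-t_j(w)|\bigr)^{-2/3}.
\end{equation}
If $f,g\in\cA$, then $I(w)=\int_{-T}^Tf_w\,dg_w$ is H\"older continuous with exponent $2/3$.
\end{lemma}
\begin{proof}
Let $\Lambda\geq1$ be a Lipschitz constant for the $t_j$, and suppose $[w,w']\subset\cG$. If $|t-t_j(w)|\geq2\Lambda\eta$ for all $j$, then \eqref{eqn:modulus} follows by integrating $\partial_wf$ along the segment. Otherwise there is a time $t'$ with that property and $|t'-t|\leq C\eta$. By \eqref{eqn:R}, moving from $t$ to $t'$ changes $f_w$ and $f_{w'}$ by $O(\eta^{1/3})$, and \eqref{eqn:modulus} follows again.

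By density, $f$ is H\"older continuous with exponent $1/3$ in $(t,w)$, and so extends. The extension satisfies \eqref{eqn:modulus}. It is absolutely continuous in $t$, with derivative bounded by the right side of \eqref{eqn:R}.

Integration by parts gives
\begin{equation}\label{eqn:parts}
I(w)-I(w')=\int(f_w-f_{w'})\,dg_w-\int(g_w-g_{w'})\,df_{w'}+O(\eta).
\end{equation}
Both integrals are bounded by sums of terms
\[ C\eta\int_\R(\eta+|t-a|)^{-2/3}|t-b|^{-2/3}\,dt. \]
Each of these is $O(\eta^{2/3})$ uniformly in $a$ and $b$. On $|t-b|\leq\eta$ this is immediate, and on the rest of the line it follows from the Cauchy--Schwarz inequality.
\end{proof}

It remains to express $D^2\Pi$ through such pairings. For constant vectors $a,b$, write $\xi_a=\partial_wz\,a$ and $\xi_{ab}=\partial_w^2z(a,b)$. The first variations $\xi_a$ are bounded by Lemma \ref{lem:lipschitz}. The variational equations are
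\[ \dot\xi_a=DX\,\xi_a,\qquad \dot\xi_{ab}=DX\,\xi_{ab}+D^2X(\xi_a,\xi_b). \]
As $\omega$ has constant coefficients and $\xi_{ab}(-T)=0$, they yield
\begin{equation}\label{eqn:cubic}
\omega(\xi_c,\xi_{ab})(t)=\int_{-T}^tD^3H(\xi_a,\xi_b,\xi_c)\,dt.
\end{equation}
The integrand can be as large as $|t-t_j|^{-5/3}$, so it cannot be estimated directly.

\begin{definition}
A function on $\cU\setminus Z$ is \textit{tame} if it is analytic and bounded, and its gradient is $O(R)$. Denote by $\cB$ the algebra of functions on $[-T,T]\times\cG$ generated by $t$, the components of the first variations, and the tame functions evaluated at $z(t,w)$.
\end{definition}

By \eqref{eqn:DX}, every $f\in\cB$ satisfies $|f|\leq C$ and $|\dot f|\leq CR$. Lemmas \ref{lem:elements} and \ref{lem:potential} give three sources of tame functions.
\begin{enumerate}[(T1)]
\item A function of the elements of one binary is tame if it has degree at least $1$.
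\item For $U$ as in Lemma \ref{lem:potential}, $\partial^\gamma U$ is tame if $\wt\gamma_j\leq3$ for all $j$.
\item If $p$ is a function of the elements of the $j$th binary, of degree $k\geq-2$, then $\dot p-\partial_{\tau_j}p$ is tame.
\end{enumerate}
To verify (T3), note that $\dot p-\partial_{\tau_j}p=X_Vp$ is a combination of products $\partial_cp\,\partial_{c'}V$, where $c,c'$ are conjugate elements of the $j$th binary. The weights of $c$ and $c'$ add up to $1$. Hence each product is $O(\rho_j^{k+3})$ and its gradient is $O(\rho_j^k)$.

\begin{lemma}\label{lem:decomposition}
For any first variation $\xi$ there is a finite decomposition
\[ D^3H(\xi,\xi,\xi)=\dot K+\sum f\,\dot g,\qquad f,g\in\cB. \]
Here $K$ is a polynomial in $\xi$ whose coefficients are functions of $z$, analytic off $Z$ and of size $O(R)$.
\end{lemma}
\begin{proof}
Every element of $\cB$ has the required form, with $g=t$. We write $\equiv$ for equality modulo $\cB$, and $\xi^c$ for the component of $\xi$ along a coordinate $c$.

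The left side is a sum of terms $\partial^\gamma H\,\xi^\gamma$ with $|\gamma|=3$. The terms from $H_0$ lie in $\cB$. By (T2), so do the terms from $V$, unless $\wt\gamma_j\geq4$ for some $j$. In that case $\gamma_j$ contains $\tau_j$ and at least one further derivative. Thus $j$ is unique and $\gamma=\gamma_j+\gamma'$ with $|\gamma'|\leq1$. Expand in $Q_j$:
\[ V=V|_{Q_j=0}+\sum_{2\leq|\beta|\leq4}U_\beta\,Q_j^\beta+V_5,\qquad V_5=O(|Q_j|^5). \]
The $U_\beta$ do not depend on $Q_j$, and Lemma \ref{lem:potential} applies to them and to $V_5$. The first term is annihilated by $\partial^\gamma$. The function $\partial^\gamma V_5$ is tame because $\wt\gamma_j\leq9$. We are left with the terms
\begin{equation}\label{eqn:term}
f\,\partial^{\gamma_j}Q_j^\beta,\qquad f=\xi^\gamma\,\partial^{\gamma'}U_\beta\in\cB.
\end{equation}

\textit{Case 1: $\wt\gamma_j\leq6$.} Removing one derivative in $\tau_j$, write $\partial^{\gamma_j}Q_j^\beta=\partial_{\tau_j}p$. The degree of $p$ is $2|\beta|+3-\wt\gamma_j\geq1$. By (T1) and (T3), $p\in\cB$ and
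\begin{equation}\label{eqn:case1}
f\,\partial_{\tau_j}p\equiv f\,\dot p.
\end{equation}

\textit{Case 2: $\wt\gamma_j\geq7$.} Then $\gamma=(\tau_j,\tau_j,c)$, where $c$ is $\tau_j$ or a component of $L_j$. The term is $f\,\partial_{\tau_j}^2p$ with
\[ p=\partial_cQ_j^\beta,\qquad f=U_\beta\,(\xi^{\tau_j})^2\xi^c, \]
and again $p$ has degree at least $1$.

In this case $\dot f\in\cB$ as well. Indeed, $\dot U_\beta=dU_\beta(X)$ is tame by (T2). The variational equations for $\xi^{\tau_j}$ and $\xi^{L_j}$ have as coefficients the first derivatives of $\partial_{h_j}V$ and $\partial_{e_j}V$, and these are also tame by (T2). Applying (T3) to $\partial_{\tau_j}p$ and then to $p$ gives
\begin{equation}\label{eqn:case2}
f\,\partial_{\tau_j}^2p\equiv f\,\frac{d}{dt}\partial_{\tau_j}p\equiv\frac{d}{dt}\bigl(f\,\partial_{\tau_j}p\bigr)-\dot f\,\dot p.
\end{equation}
Since $\partial_{\tau_j}p=O(\rho_j^{-2})$, this has the required form.
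\end{proof}

\begin{thm}\label{thm:regularity}
Let $z^*$ be a collision state with any number of binaries. Then $z(t,w)$ is $C^1$, and $\Pi$ is a symplectic diffeomorphism of class $C^{8/3}$. In particular, simultaneous binary collisions are $C^{8/3}$-regularisable for all $N$, all $d\geq1$ and all masses.
\end{thm}
\begin{proof}
By polarisation, Lemma \ref{lem:decomposition} applies to the integrand of \eqref{eqn:cubic}. Hence
\begin{equation}\label{eqn:second}
\omega(\xi_c,\xi_{ab})(t)=K(t)-K(-T)+\sum\int_{-T}^tf\,dg.
\end{equation}
The integrals are bounded by \eqref{eqn:R}, and $K=O(R)$. The matrix $\partial_wz$ is bounded and symplectic, so its inverse is bounded. It follows that $|\xi_{ab}|\leq CR$. Therefore the components of the first variations lie in $\cA$, and so $\cB\subset\cA$.

By Lemma \ref{lem:pairing}, $\partial_wz$ extends continuously to all $w$, and it is Lipschitz in $w$ at $t=\pm T$. Now put $t=T$ in \eqref{eqn:second}. The terms $K(\pm T)$ are Lipschitz, and the integrals are H\"older with exponent $2/3$. Thus $D^2\Pi$ extends from $\cG$ to a H\"older function with exponent $2/3$. Integrating along the dense family of segments contained in $\cG$ shows that both extensions are true derivatives. The derivative $\partial_tz=X(z)$ is continuous, and $\partial_wz$ is symplectic by continuity.

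A block map is a restriction of $\Pi$ composed with analytic transitions in $M$. It remains to see that every solution with only binary collisions at $t=0$ tends to a collision state. Each pair obeys $\ddot Q_j=-Q_j/|Q_j|^3+O(|Q_j|)$, so
\[ |\dot h_j|\leq C|Q_j||\dot Q_j|\leq C(1+|h_j|)^{1/2}. \]
Hence the $h_j$ are bounded, and so is $y$. As $Q_j\to0$, the solution accumulates at a collision state. By Lemma \ref{lem:lipschitz} it is the orbit of $\phi$ through that state.
\end{proof}

\subsection{Asymptotic Form of the Block Map}

As the flow is $C^1$, the symplectic matrices $\Lambda^\pm=D\phi_{\pm T}(z^*)$ are defined. From now on we replace $w$ by $\Lambda^-w$, so that
\[ z(t,w)=\phi_{t+T}(z^-+\Lambda^-w),\qquad \partial_wz(0,0)=\mathrm{Id}. \]
Write $w_j$ for the $\tau_j$-component of $w$. With $\eta=|t|+|w|$, we have
\begin{equation}\label{eqn:small}
z(t,w)-z^*=O(\eta),\qquad \tau_j=t+w_j+o(\eta),\qquad \rho_j=O(\eta^{1/3}).
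\end{equation}
In particular $t_j(w)=-w_j+o(|w|)$.

When $h=0$ and $L=0$, equation \eqref{eqn:kepler} reads $Q=-\frac12(6\tau)^{2/3}e$. For $|\beta|=2$ it follows that
\begin{equation}\label{eqn:chi}
\partial_\tau Q^\beta=e^\beta\chi(\tau),\qquad \chi(u):=2(6u)^{1/3}.
\end{equation}
For $f\in\cA$, write $f\simeq\sum_jf_j\chi_j$, with constants $f_j$, to mean that
\[ f(t,w)=f(0,0)+\sum_jf_j\,\chi(t+w_j)+o(\eta^{1/3}). \]
The coefficients $f_j$ obey the Leibniz rule. Finally, define
\begin{equation}\label{eqn:Psi}
\Psi(\delta):=\int_\R\bigl(\chi(u+\delta)-\chi(u)\bigr)\chi'(u)\,du=2\cdot6^{2/3}\,\mathrm B\!\left(\tfrac13,\tfrac13\right)\sgn(\delta)\,|\delta|^{2/3}.
\end{equation}
The value is found by writing the difference as an integral of $\chi'$ and using
\[ \int_\R|u|^{-2/3}|1+u|^{-2/3}\,du=3\,\mathrm B\!\left(\tfrac13,\tfrac13\right). \]

\begin{lemma}\label{lem:limit}
Let $f,g\in\cA$ and let $I$ be their pairing. If $f\simeq\sum f_i\chi_i$ and $g\simeq\sum g_j\chi_j$, then
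\[ I(w)-I(0)=\sum_{i,j}f_i\,g_j\,\Psi(w_i-w_j)+o(|w|^{2/3}). \]
If $g\simeq0$, then $I(w)-I(0)=o(|w|^{2/3})$ for every $f\in\cA$.
\end{lemma}
\begin{proof}
It suffices to let $w\to0$ with $w/|w|\to a$. Use \eqref{eqn:parts} with $w'=0$, substitute $t=|w|u$, and divide by $|w|^{2/3}$. By \eqref{eqn:modulus}, the region $|u|\geq u_0$ contributes $O(u_0^{-1/3})$ for large $u_0$.

On $|u|\leq u_0$, consider the functions $|w|^{-1/3}(f_w-f(0,0))$, and those formed in the same way from $f_0$, $g_w$ and $g_0$. They have uniformly bounded variation, and by hypothesis they converge uniformly. So the Stieltjes integrals converge. Letting $u_0\to\infty$, the coefficient of $f_ig_j$ in the limit is
\[ \int\bigl(\chi(u+a_i)-\chi(u)\bigr)\chi'(u+a_j)\,du-\Psi(a_j)=\Psi(a_i-a_j)-\Psi(-a_j)-\Psi(a_j). \]
This equals $\Psi(a_i-a_j)$, since $\Psi$ is odd.

For a general $f\in\cA$ the rescaled functions are equicontinuous, so they converge along subsequences. If $g\simeq0$, every limit obtained in this way is zero.
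\end{proof}

Let $W_{ij}$ be the part of $V$ that is quadratic in both $Q_i$ and $Q_j$, evaluated at $z^*$ with $Q_i,Q_j$ replaced by $e_i,e_j$. It equals $-\frac14\kappa_i\kappa_j(e_i\cdot\nabla)^2(e_j\cdot\nabla)^2|r|^{-1}$ at $r=x_i-x_j$. Explicitly,
\begin{equation}\label{eqn:W}
W_{ij}=-\frac{3\kappa_i\kappa_j}{4|r|^5}\left(1+2c^2-5a^2-5b^2-20abc+35a^2b^2\right),
\end{equation}
where $a=e_i\cdot r/|r|$, $b=e_j\cdot r/|r|$ and $c=e_i\cdot e_j$.

\begin{thm}\label{thm:expansion}
At every collision state there is a homogeneous quadratic map $\Pi_2$ such that
\[ \phi_{2T}(z^-+\Lambda^-w)=z^++\Lambda^+\bigl(w+\Pi_2(w)+X_S(w)\bigr)+o(|w|^{8/3}), \]
where
\[ S(w)=\frac{27}{220}\,6^{2/3}\,\mathrm B\!\left(\tfrac13,\tfrac13\right)\sum_{i<j}W_{ij}\,|w_i-w_j|^{11/3}. \]
\end{thm}
\begin{proof}
Fix a vector $v$ with $\tau_j$-components $v_j$, and put $\xi=\xi_v$. Let $B_w$ be the symmetric trilinear form \eqref{eqn:cubic} at $t=T$. We apply Lemma \ref{lem:limit} to each pairing in the expression \eqref{eqn:second} for $B_w(v,v,v)$.

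We first claim that $\xi^c\simeq0$ for every coordinate $c$ other than the $h_j$. The coefficients of the variational equation for $\xi^c$ are second derivatives of $H$, at least one of the two being in a variable other than the $\tau_j$. By \eqref{eqn:estimate} these coefficients are bounded, and their gradients are $O(\sum_j|\tau_j|^{-1})$. Together with \eqref{eqn:modulus}, this gives
\[ |\dot\xi^c|\leq C,\qquad |\dot\xi^c(t,w)-\dot\xi^c(t,0)|\leq C\min\bigl(1,|w|/|t|\bigr). \]
Integrating from $-T$ yields $\xi^c(t,w)-\xi^c(0,0)=O(\eta|\log\eta|)$, which proves the claim. Note also that $\dot\xi^{\tau_j}=O(\rho_j^3)=O(\eta)$.

If $g=t$, or if $g=p$ has degree at least $2$, then $g\simeq0$ and the pairing is negligible. In \eqref{eqn:case1} and \eqref{eqn:case2}, $p$ has degree $1$ only when $|\beta|=2$ and $\gamma=(\tau_j,\tau_j,c)$, with $c$ neither $h_j$ nor a component of $L_j$. Such a $p$ extends continuously to collision. By \eqref{eqn:scaling} and \eqref{eqn:small}, it may be evaluated at $h_j=0$, $L_j=0$ with an error $o(\eta^{1/3})$. So \eqref{eqn:chi} gives
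\[ \partial_{\tau_j}Q_j^\beta\simeq e_j^\beta\chi_j, \]
and similarly for the derivatives of this function in $e_j$.

Next, consider the factors $U_\beta$ of \eqref{eqn:term}. The functions $U_\beta$ and $\partial_xU_\beta$ are Lipschitz in $z$, and the derivatives of $U_\beta$ in $h_i,e_i,L_i$ are $O(\eta)$. The derivative in $\tau_i$, for $i\neq j$, vanishes at $z^*$, and Taylor expansion in $Q_i$ gives
\[ \sum_{|\beta|=2}e_j^\beta\,\partial_{\tau_i}U_\beta\simeq W_{ij}\chi_i,\qquad \sum_{|\beta|=2}e_j^\beta\,\dot U_\beta\simeq\sum_{i\neq j}W_{ij}\chi_i. \]

Only two kinds of term therefore survive. The term \eqref{eqn:case1} with $c=\tau_i$ occurs three times in $D^3H$, and contributes $3v_j^2v_iW_{ij}\Psi(w_i-w_j)$. The term \eqref{eqn:case2} with $c=\tau_j$ contributes $-v_j^3\sum_{i\neq j}W_{ij}\Psi(w_i-w_j)$. Summing, and using that $\Psi$ is odd,
\[ B_w(v,v,v)-B_0(v,v,v)=\sum_{i<j}W_{ij}(v_i-v_j)^3\,\Psi(w_i-w_j)+o(|w|^{2/3}). \]
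By \eqref{eqn:Psi} the sum is $D^3S(w)(v,v,v)$. Since $D\Pi(w)=\Lambda^++O(|w|)$, it follows that
\[ D^2\Pi(w)=D^2\Pi(0)+\Lambda^+D^2X_S(w)+o(|w|^{2/3}). \]
Two integrations along rays complete the proof.
\end{proof}

The field $X_S$ has components only along the $h_j$. Thus the leading non-smooth effect is an exchange of energy between the binaries, proportional to the power $8/3$ of the delay between their passages.

\begin{corollary}\label{cor:sharp}
Let $\ell\geq2$, $d\geq1$ and $k>8/3$. The block map is not $C^k$ on any neighbourhood of any collision orbit with $\ell$ binaries, even after restriction to the energy level.
\end{corollary}
\begin{proof}
By \eqref{eqn:W}, $W_{12}\neq0$ when $e_1$ and $e_2$ are parallel to $x_1-x_2$. Hence $W_{12}\neq0$ on a dense set of directions $(e_1,e_2)$. The energy of a collision state does not depend on these directions, so we may assume $W_{12}\neq0$ at $z^*$. Then $S$ is not smooth across $w_1=w_2$, and there is a vector $v$ in the span of the $\partial_{\tau_j}$ with $X_S(v)\neq0$.

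We have $dH(z^*)v=0$. Adding a multiple of $X(z^*)$ to $v$ changes neither this nor $X_S(v)$. So we may assume that $\Lambda^-v$ is tangent to an analytic curve in $\Sigma^-$ of constant energy, with parameter $\eta$. The block map is $\phi_{2T}$ followed by the analytic projection $\pi$ onto $\Sigma^+$ along the flow. By Theorem \ref{thm:expansion}, on this curve and for $\eta>0$, it is a quadratic polynomial plus
\[ \eta^{8/3}\,D\pi\,\Lambda^+X_S(v)+o(\eta^{8/3}). \]
The kernel of $D\pi\,\Lambda^+$ is spanned by $X(z^*)$, whose $\tau_j$-components equal $1$. Those of $X_S(v)$ vanish. So the coefficient of $\eta^{8/3}$ is not zero.
\end{proof}

\subsection{The Regularised Flow}

The local results combine into the following global statement.

\begin{thm}\label{thm:global}
For all $N$, $d$ and masses, the flow $\phi$ on $\Mb$ has the following properties.
\begin{enumerate}[i)]
\item There is a unique $C^{8/3}$ structure on the topological manifold $\Mb$ that extends the structure of $M$ and makes $\phi$ a $C^{8/3}$ flow. It has an atlas of Darboux charts, and $\phi$ is symplectic and preserves $H$.
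\item If $N\geq4$, there is no such structure of class $C^k$ with $k>8/3$.
\item If a maximal solution terminates at a finite time $t^+$, then
\[ \liminf_{t\to t^+}\ \min_{a<b<c}\diam\{q_a,q_b,q_c\}=0. \]
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eqn:DX}, collision times are isolated along each orbit. So $\phi_t$, between two points of $M$, is a finite composition of analytic maps and of the maps in Theorem \ref{thm:regularity}. It is $C^{8/3}$ jointly in $t$ and the initial point, because the flow is analytic in $M$. Every point of $\Mb$ has a neighbourhood which some $\phi_t$ carries into $M$. These maps form the required atlas. They are also charts of any structure that extends that of $M$ and makes the flow $C^k$. This proves i), and ii) follows from Corollary \ref{cor:sharp}.

For iii), suppose every triple has diameter at least $2\delta$ near $t^+$. Call a pair close when its distance is less than $\delta$. Close pairs are disjoint, and they lie at distance at least $\delta$ from all other bodies. Hence a close pair satisfies $|\dot h|\leq C|Q||\dot Q|$, which is bounded whilst $h\leq0$. As $h\geq-1/|Q|$, a pair with sufficiently negative $h$ is close. The energies of all pairs are therefore bounded below.

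Up to a bounded term, $H$ is the sum of the $\kappa h$ over close pairs and of the kinetic energy of the merged system. So these energies and the merged velocities are bounded. The moment of inertia $J$ then satisfies $|\dot J|\leq C(1+J^{1/2})$, and the positions are bounded as well. Thus the solution accumulates at a point of $\Mb$ as $t\to t^+$. This contradicts maximality.
\end{proof}

\begin{remark}
Periodic solutions with simultaneous binary collisions, such as those considered in \cite{Yu22}, now have $C^{8/3}$ symplectic return maps in the full spatial problem. Their Floquet multipliers are defined without any symmetry restriction, and the stable manifold theorem applies to them.
\end{remark}

\section{Collisions of Three or More Bodies}\label{sec:higher}

In this section $\cP$ is a partition with at least one cluster of three or more bodies. We construct families of solutions without collision that merge before the collision and separate after it. Planar solutions are solutions in $\R^d$ for every $d\geq2$, so we work in $\R^2=\C$.

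\subsection{The Variational Equation}

For each cluster with at least two bodies choose a collinear central configuration \cite{Mou10}. This consists of distinct real numbers $c_a$ with $\sum m_ac_a=0$, which can be scaled so that $Ac=c$, where
\[ (A\xi)_a=\frac92\sum_{b\neq a}m_b\,\frac{\xi_a-\xi_b}{|c_a-c_b|^3}. \]
The sums run over the cluster. The operator $A$ is symmetric for the mass inner product on the space $\sum m_a\xi_a=0$. A theorem of Conley \cite[Thm.~3.1]{Pac87} states that $1$ is a simple eigenvalue on this space and that all other eigenvalues are greater than $1$. So a cluster of three or more bodies has an eigenvalue $\alpha>1$. For a single body put $c_a=0$.

For $\lambda>0$ define the parabola
\[ \varphi=(s+i\lambda)^2,\qquad t=s^3+3\lambda^2s,\qquad \rho=|\varphi|^{1/2}=(s^2+\lambda^2)^{1/2}. \]
It solves $\ddot\varphi=-\frac29\varphi/|\varphi|^3$, so $\varphi(t)c$ solves the equations of the isolated clusters. In a real eigenbasis of $A$, the variational equation along $\varphi c$ splits into one equation for each eigenvalue $\alpha\geq1$:
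\begin{equation}\label{eqn:variational}
\ddot\xi=\frac{\alpha}{9|\varphi|^3}\Bigl(\xi+3\,\frac{\varphi}{\bar\varphi}\,\bar\xi\Bigr),\qquad \xi\in\C.
\end{equation}

Take $\lambda=1$, put $u=s+i$ and $v=s-i$, and treat $\zeta=\bar\xi$ as an independent unknown. With primes denoting $d/ds$, the complexified equation is
\begin{equation}\label{eqn:fuchsian}
\begin{aligned}
\xi''-\Bigl(\frac1u+\frac1v\Bigr)\xi'&=\frac{\alpha}{uv}\Bigl(\xi+3\frac{u^2}{v^2}\zeta\Bigr),\\
\zeta''-\Bigl(\frac1u+\frac1v\Bigr)\zeta'&=\frac{\alpha}{uv}\Bigl(\zeta+3\frac{v^2}{u^2}\xi\Bigr).
\end{aligned}
\end{equation}
Its singular points are $\pm i$ and $\infty$. The point $\infty$ is regular singular. Solutions there behave as $s^k$, possibly with logarithms, where $k(k-3)=4\alpha$ or $k(k-3)=-2\alpha$. The roots of the second equation have real part in $[1,2]$, and in $(1,2)$ if $\alpha>1$. The roots of the first are $\sigma$ and $3-\sigma$, with
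\[ \sigma=\sigma(\alpha)=\tfrac32+\sqrt{\tfrac94+4\alpha}. \]
Note that $\sigma(1)=4$, and that $\sigma>4$ for $\alpha>1$.

\begin{lemma}\label{lem:connection}
Let $\alpha>1$ and $\lambda=1$. Then \eqref{eqn:variational} has solutions $\psi_+$ and $\psi_-$ such that
\[ |\psi_\pm|\sim|s|^\sigma\quad(s\to\pm\infty),\qquad \psi_\pm=O(s^2)\quad(s\to\mp\infty). \]
\end{lemma}
\begin{proof}
At each end of the real line there is, up to a factor, one decaying solution. It is the Frobenius solution $s^{3-\sigma}\Phi(1/s)$ of \eqref{eqn:fuchsian}, with $\Phi$ holomorphic at $0$. We show that no non-zero solution $(\xi,\zeta)$ decays at both ends.

Suppose one does. Continue it along a long segment of the real axis and back along a large semicircle in the upper half plane. It returns multiplied by a constant. So it is an eigenvector of the monodromy about $s=i$.

With $\vartheta=v\,d/ds$ and $\tilde\xi=v\xi$, system \eqref{eqn:fuchsian} reads
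\begin{align*}
(\vartheta-1)(\vartheta-3)\tilde\xi&=\frac vu(\vartheta-1+\alpha)\tilde\xi+3\alpha u\,\zeta,\\
\vartheta(\vartheta-2)\zeta&=\frac vu(\vartheta+\alpha)\zeta+3\alpha\frac{v^2}{u^3}\,\tilde\xi.
\end{align*}
Thus $s=i$ is a regular singular point for $(\tilde\xi,\zeta)$, with exponents $0,1,2,3$. The monodromy is unipotent, and solutions grow at most like a power of $\log v$. An eigenvector is therefore single valued, and hence holomorphic at $s=i$.

By symmetry, $(\xi,u\zeta)$ is holomorphic at $s=-i$. So $v\xi$ and $u\zeta$ are entire. They are $O(|s|^{4-\sigma})$ at infinity, and $\sigma>4$. By Liouville's theorem they vanish, a contradiction.

At either end, the solutions of \eqref{eqn:variational} that are $O(s^2)$ form a real space of dimension three. The symplectic product of such a solution with the decaying one is constant and tends to zero. Hence this space is the symplectic complement of the decaying solution. Since the two decaying solutions are independent, the two spaces are different. Choose $\psi_+$ in the space at $-\infty$ but not in the space at $+\infty$, choose $\psi_-$ the other way round, and normalise.
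\end{proof}

Write $\mathcal L_\lambda\xi=0$ for the variational equation of all the clusters together, normalised so that $\mathcal L_\lambda\xi=\ddot\xi+\dots$. Fix $4<\mu'<\mu<5$ such that $\mu<\sigma(\alpha)$ for every eigenvalue $\alpha>1$. Define two weights and the corresponding norms by
\[ \Omega_0=\rho^\mu,\qquad \Omega_1=\begin{cases}\rho^\mu,&t\geq0,\\ \lambda^{\mu-\mu'}\rho^{\mu'},&t\leq0,\end{cases}\qquad \|\xi\|_k=\sup\frac{|\xi|}{\Omega_k}. \]
We have $\Omega_1\leq\Omega_0$. For $t\leq0$ the weight $\Omega_1$ tends to zero with $\lambda$.

\begin{lemma}\label{lem:inverse}
There is a linear right inverse $\cK_\lambda$ of $\mathcal L_\lambda$ on $\R$ such that
\[ \|\cK_\lambda g\|_k\leq C\|\rho^6g\|_k,\qquad k=0,1, \]
with $C$ independent of $\lambda$.
\end{lemma}
\begin{proof}
By scaling, take $\lambda=1$, and treat each eigenvalue separately. Let $\xi$ solve $\mathcal L_1\xi=g$ with zero initial data at $t=0$. For large $|s|$, use $\log|s|$ as the independent variable. The system for $(\xi,s\xi')$ then has constant coefficients up to exponentially small terms, and its forcing is of size $|s|^6|g|$.

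If $\alpha=1$, all exponents are less than $\mu'$. Variation of constants shows that $\cK_1g=\xi$ satisfies the bounds.

If $\alpha>1$, the exponent $\sigma$ is greater than $\mu$ and the others have real part less than $\mu'$. At each end, integrate the growing mode from infinity and the other modes from a finite point. This gives a particular solution bounded by $C\|\rho^6g\|_k\Omega_k$ at that end. Hence there are unique real numbers $a_\pm$, linear in $g$ and bounded by $C\|\rho^6g\|_k$, such that $\xi-a_\pm\psi_\pm$ obeys the same bound as $s\to\pm\infty$. Put $\cK_1g=\xi-a_+\psi_+-a_-\psi_-$. By Lemma \ref{lem:connection}, each correction is only $O(s^2)$ at the opposite end, so the bounds hold on all of $\R$.
\end{proof}

\subsection{Non-Uniqueness of the Continuation}

\begin{thm}\label{thm:nonunique}
Let $d\geq2$, let the masses be arbitrary, and let $\cP$ have a cluster of three or more bodies. There is a solution $q^-$ on $[-T,0)$ with a collision of type $\cP$, and there are pairwise distinct ejection solutions $q^+_\theta$ on $(0,T]$, $0\leq\theta\leq1$, with the following property. For each $\theta$, some sequence of solutions without collision on $[-T,T]$ converges in phase space to $q^-$ for $t<0$ and to $q^+_\theta$ for $t>0$.
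\end{thm}
\begin{proof}
Let $x$ collect the centres of mass of the clusters, and write the positions relative to these centres as $\varphi c+\xi$. Newton's equations take the form
\[ \ddot x=F(x,\varphi c+\xi),\qquad \mathcal L_\lambda\xi=\cN_1(t,\xi)+\cN_2(x,\varphi c+\xi). \]
The functions $F$ and $\cN_2$ come from the forces between different clusters. They are analytic, and $\cN_2(x,0)=0$. The term $\cN_1$ is the nonlinear part of the forces within the clusters. By homogeneity, when $|\xi|/\rho^2$ is small,
\[ |\cN_1|\leq C\rho^{-8}|\xi|^2,\qquad |\partial_\xi\cN_1|\leq C\rho^{-8}|\xi|. \]

Fix $x(0)$ with distinct positions, and fix $\dot x(0)$. Take $T$ small and $\lambda\leq T^{1/3}$, so that $\rho\leq2T^{1/3}$ on $[-T,T]$. All norms are now taken on this interval, and the constants do not depend on $T$ or $\lambda$.

Let $\xi$ be continuous with $\|\xi\|_0\leq1$. The first equation determines $x=x[\xi]$. Since each $\Omega_k$ increases with $|t|$ on both sides of $0$, Gronwall's inequality gives
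\[ |x[\xi]-x[\tilde\xi]|\leq C\|\xi-\tilde\xi\|_k\,\Omega_k. \]
Let $\cN(\xi)$ be the right side of the second equation with $x=x[\xi]$, extended by zero outside $[-T,T]$. Then
\[ \rho^6|\cN(\xi)|\leq C(\rho^{2\mu-2}+\rho^8),\qquad \rho^6|\cN(\xi)-\cN(\tilde\xi)|\leq C\rho^{\mu-2}\|\xi-\tilde\xi\|_k\,\Omega_k. \]
As $4<\mu<5$, Lemma \ref{lem:inverse} yields, on the unit ball of $\|\cdot\|_0$,
\begin{equation}\label{eqn:contraction}
\|\cK_\lambda\cN(\xi)\|_0\leq CT^{2/3},\qquad \|\cK_\lambda\cN(\xi)-\cK_\lambda\cN(\tilde\xi)\|_k\leq CT^{2/3}\|\xi-\tilde\xi\|_k,\quad k=0,1.
\end{equation}

Choose an eigenvalue $\alpha>1$, with $\sigma=\sigma(\alpha)$. Let $\psi_\lambda(t)$ be $\lambda^\sigma\psi_+(t/\lambda^3)$ times a corresponding unit eigenvector, where $\psi_+$ is regarded as a function of time. Then $\mathcal L_\lambda\psi_\lambda=0$. By Lemma \ref{lem:connection}, $|\psi_\lambda|\leq C\rho^\sigma$ for $t\geq0$ and $|\psi_\lambda|\leq C\lambda^{\sigma-2}\rho^2$ for $t\leq0$. Moreover
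\[ \|\psi_\lambda\|_0\leq\|\psi_\lambda\|_1\leq CT^{(\sigma-\mu)/3},\qquad \lim_{\lambda\to0}|\psi_\lambda(T)|=T^{\sigma/3}. \]

For small $T$ and $0\leq\theta\leq1$, the contraction principle gives a solution $\xi^\theta_\lambda$ of
\[ \xi=\theta\psi_\lambda+\cK_\lambda\cN(\xi) \]
in the unit ball of $\|\cdot\|_0$. It defines a solution of the $N$-body problem. There is no collision, because $|\xi^\theta_\lambda|\leq\rho^\mu$ is much smaller than $|\varphi|=\rho^2$. Using \eqref{eqn:contraction} with $k=1$,
\[ \bigl\|\xi^\theta_\lambda-\xi^{\theta'}_\lambda-(\theta-\theta')\psi_\lambda\bigr\|_1\leq CT^{2/3}\,|\theta-\theta'|\,\|\psi_\lambda\|_1. \]
Fix $T$ small enough. For small $\lambda$ this implies
\begin{equation}\label{eqn:separation}
\sup_{t\leq0}|\xi^\theta_\lambda-\xi^{\theta'}_\lambda|\leq C\lambda^{\mu-\mu'},\qquad |\xi^\theta_\lambda(T)-\xi^{\theta'}_\lambda(T)|\geq\tfrac12T^{\sigma/3}|\theta-\theta'|.
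\end{equation}

The solutions are uniformly Lipschitz in $\theta$, and their positions and accelerations are bounded on compact subsets of $[-T,T]\setminus\{0\}$. Along a sequence $\lambda\to0$ they therefore converge there in $C^1$, for all $\theta$. The limits solve Newton's equations. Their centres of mass tend to $x(0)$ as $t\to0$, and their relative positions are $|t|^{2/3}c+O(|t|^{\mu/3})$. So each has a collision and an ejection of type $\cP$ at $t=0$. By \eqref{eqn:separation}, the limits coincide for $t<0$ and are pairwise distinct for $t>0$.
\end{proof}

The solutions $q^+_\theta$ all leave collision at $t=0$, so they lie on distinct orbits. Whatever sections are chosen, the transition therefore has no continuous extension at the orbit of $q^-$. Together with Remark \ref{rmk:single}, Theorem \ref{thm:regularity} and Corollary \ref{cor:sharp}, this completes the classification.

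\begin{thm}\label{thm:classification}
Consider the Newtonian $N$-body problem in $\R^d$, $d\geq2$, with arbitrary positive masses. A type of collision is $C^0$-regularisable if and only if none of its clusters has more than two bodies. In that case the block map is analytic if there is one binary, and it is of class exactly $C^{8/3}$ if there are two or more. The statements on binary collisions hold also for $d=1$.
\end{thm}

\begin{remark}
Regularisability is a property of the set of all collisions of a given type. The orbit in Theorem \ref{thm:nonunique} has clusters of collinear limiting shape. We do not decide whether some individual orbit with a larger cluster and a different limiting shape can have a unique continuation.
\end{remark}

\end{document}
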